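\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Bb}{\mathscr{B}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\VV}{\mathcal{V}_{\A}}
\newcommand{\CC}{\mathcal{C}_{\A}}
\newcommand{\RR}{\mathcal{R}_{\A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
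\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Beyond $BV$ along field lines]{Beyond $BV$ along field lines: coarea formula,\\ smooth approximation and a subelliptic vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pairing between a measure field with divergence measure and a bounded function has three natural total variations, defined by duality, through level sets and by relaxation. For every field, we identify the last two with the least and the largest mean variation of the function along decompositions of the field into curves. We also prove that the coarea formula holds for all bounded functions exactly when they can all be approximated strictly by smooth ones. For divergence-free fields this happens exactly when the field lines do not branch. Branching can instead make the relaxed variation coercive. For $N\ge3$ and $0<\beta<1$ we construct a single divergence-free field $\A$ of class $C^{0,\beta}$ on the $N$-torus such that $\A\cdot\nabla u$ controls $1-\beta$ derivatives of $u$ in every direction. Its relaxed perimeter satisfies an isoperimetric inequality and a compactness theorem. The exponents and the restriction on the dimension are optimal.
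\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anzellotti's pairing \cite{Anz} gives a meaning to the product of a vector field with measure divergence and the derivative of a $BV$ function. It underlies many Gauss--Green formulas, both for bounded fields \cite{ChenFrid,CD,CDM} and for measure fields acting on Lipschitz functions \cite{Sil,Ir}. Comi, De Cicco and Scilla \cite{CDS} dropped all differentiability assumptions on the function. They attached to each field a class of $BV$ type and a degenerate perimeter, and obtained Gauss--Green formulas on sets whose boundary may be fractal. Here we study when the three main tools of the classical theory are available in this setting: the coarea formula, approximation by smooth functions, and compactness.

\medskip
\noindent\emph{The pairing and its total variations.}
Let $\DM(\R^N)$ be the space of finite $\R^N$-valued measures $\A$ whose divergence is a finite measure, and put $\nu:=|\A|+|\Div\A|$. Let $\Bb$ be the space of bounded Borel functions. For $u\in\Bb$ the pairing is the distribution
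\begin{equation}\label{eq:pairing}
(\A,Du):=\Div(u\A)-u\Div\A .
\end{equation}
The $\lambda$-pairing of \cite{CDS} is \eqref{eq:pairing} evaluated at a particular representative $u^\lambda$; see Remark \ref{rem:lambda}. We set $\VV(u):=|(\A,Du)|(\R^N)$, with value $+\infty$ if the pairing is not a finite measure, and $P_{\A}(E):=\VV(\chi_E)$. For smooth $u$, the pairing is the measure $\nabla u\cdot\A$. We compare $\VV$ with the coarea integral and with the relaxed variation,
\begin{align*}
\CC(u)&:=\int_{\R}P_{\A}(\{u>t\})\,dt,\\
\RR(u)&:=\inf\Big\{\liminf_{k\to\infty}\VV(u_k):\ u_k\in C_c^\infty(\R^N),\ u_k\to u\text{ in }L^1(\nu)\Big\}.
\end{align*}
For the full gradient the three analogous quantities coincide \cite{AFP}. For pairings, the coarea formula of \cite[Theorem 6.1]{CDS} yields only an inequality of the form $\VV\le\CC$. The approximation theorem in \cite[Section 4]{CDS} gives no control of the total variations. The counterexamples in \cite[Sections 5 and 7]{CDS} show that compactness can fail when $N\ge2$.

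\medskip
\noindent\emph{Main results.}
A measure field can be decomposed into field lines, in general in many ways. We denote by $\Pi(\A)$ the set of these decompositions and by $\Var(u,\gamma)$ the variation of $u$ along a field line $\gamma$ (Definition \ref{def:dec}). The first result holds for every field.

\begin{theorem}\label{thm:crofton}
Let $\A\in\DM(\R^N)$ and $u\in\Bb$. Then $\VV(u)\le\CC(u)\le\RR(u)$, and
\begin{equation}\label{eq:crofton}
\CC(u)=\min_{\pi\in\Pi(\A)}\int\Var(u,\gamma)\,d\pi(\gamma),\qquad
\RR(u)=\sup_{\pi\in\Pi(\A)}\int\Var(u,\gamma)\,d\pi(\gamma).
\end{equation}
\end{theorem}

In particular, $P_{\A}(E)$ is the least mean number of times that the field lines cross from $E$ to its complement or back. This characterizes the sets on which the Gauss--Green formula holds with a measure as boundary term (Corollary \ref{cor:GG}). The second result shows that the coarea problem and the approximation problem are equivalent.

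\begin{theorem}\label{thm:equiv}
For $\A\in\DM(\R^N)$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\VV(u)=\CC(u)$ for every $u\in\Bb$;
\item $\VV(u)=\RR(u)$ for every $u\in\Bb$.
\end{enumerate}
If $\Div\A=0$, they are also equivalent to each of the following:
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item $\int uf\,d|\A|=0$ whenever $u,f\in\Bb$ and $(\A,Du)=f|\A|$;
\item the field lines of $\A$ do not branch, in the sense of Definition \ref{def:branch}.
\end{enumerate}
\end{theorem}

These conditions hold for divergence-free $BV$ fields (Corollary \ref{cor:BV}). Our main result shows that just below Lipschitz regularity the picture can be entirely different. The variation $\RR$ involves one direction at each point, and yet it can control all directions. We write $\T=\R/\Z$.

\begin{theorem}\label{thm:sub}
Let $N\ge3$ and $0<\beta<1$. There exist a divergence-free field $\A=(1,b)\in C^{0,\beta}(\T^N;\R^N)$ and a constant $C$ such that
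\begin{equation}\label{eq:sub}
\|u(\cdot+h)-u\|_{L^p(\T^N)}\le C\,|h|^{1-\beta}\,\|\A\cdot\nabla u\|_{L^p(\T^N)}
\end{equation}
for all $p\in[1,\infty]$, $u\in C^1(\T^N)$ and $h\in\R^N$.
\end{theorem}

\begin{theorem}\label{thm:iso}
The field constructed in Theorem \ref{thm:sub} has the following properties, where $Q:=1+\frac{N-1}{1-\beta}$.
\begin{enumerate}[\rm(1)]
\item Every sequence which is bounded in $L^1(\T^N)$ and on which $\RR$ is bounded is relatively compact in $L^1(\T^N)$.
\item For every Borel set $E\subset\T^N$ and every $u\in C^\infty(\T^N)$,
\begin{equation}\label{eq:iso}
\min\{|E|,1-|E|\}^{1-1/Q}\le C\,\RR(\chi_E),\qquad
\inf_{c\in\R}\|u-c\|_{L^{Q/(Q-1)}}\le C\,\|\A\cdot\nabla u\|_{L^1}.
\end{equation}
\item For every $f\in L^Q(\T^N)$ with zero mean there is $u\in L^\infty(\T^N)$ such that $(\A,Du)=f$ and $\|u\|_{L^\infty}\le C\|f\|_{L^Q}$.
\item There is $u\in L^\infty(\T^N)$ such that $(\A,Du)=0$ and $P_{\A}(\{u>c\})=+\infty$ for every $c\in(\frac14,\frac34)$. In particular, $\VV(u)=0$ and $\CC(u)=\RR(u)=+\infty$.
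\end{enumerate}
\end{theorem}

No field of class $C^{0,\beta}$ does better than the exponents $1-\beta$ and $Q$, and no continuous divergence-free field on $\T^2$ satisfies (1); see Proposition \ref{prop:opt}. By (3), the equation $\Div F=f$ (compare \cite{BouBre}) has a bounded solution parallel to one fixed continuous field, for every $f\in L^Q$ with zero mean.

\medskip
\noindent\emph{Relation to earlier work.}
We rely on Smirnov's decomposition theorem \cite{Smi,PS}, which Irving \cite{Ir} used to describe the pairing with Lipschitz functions. Other criteria for a normal trace to be a measure are in \cite{IrSh}. The second formula in \eqref{eq:crofton} is analogous to the equivalence between relaxation and test plans in \cite{ADM}, and its proof starts from a duality as in \cite{BBF}. The first formula is proved by decomposing the graph of $u$ into curves, an idea related to the Lagrangian representations of \cite{BBM}.

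Theorem \ref{thm:equiv} has relatives in the theory of the continuity equation. There, Bouchut and Crippa \cite{BC} linked uniqueness, renormalization and smooth approximation. The links between uniqueness and non-branching are studied in \cite{Amb,BB,ABRV}. Those results concern densities with respect to Lebesgue measure, whereas (i) and (ii) concern arbitrary measure fields and arbitrary measure pairings. The steady chain rule is in general weaker than renormalization \cite{DG}. Its failure for rough fields is well known \cite{Aiz,Dep,CGSW}, and Theorem \ref{thm:iso}(4) is a further example of this kind.

For families of smooth fields, estimates like \eqref{eq:sub} come from commutators \cite{Hor}, and they lead to a theory of perimeters \cite{FSSC,GN}. We know of no earlier example of a single field, in dimension at least two, which satisfies \eqref{eq:sub} with any positive exponent. The closest precedents known to us are Lavrentiev's ordinary differential equation with non-uniqueness at every point \cite{Lav}, the metric measure spaces of \cite{Laa,KS}, which have a Poincar\'e inequality and a one-dimensional differentiable structure, and anomalous regularization for advection--diffusion equations \cite{HCR}. As in \cite{AV}, we insert fine shears in the Lagrangian coordinates of a coarser flow. Our shears form closed loops, as in the conjugation method of \cite{AK}.

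\medskip
\noindent\emph{Outline of the paper.}
Section \ref{s:prelim} collects definitions and tools. Theorems \ref{thm:crofton} and \ref{thm:equiv} are proved in Sections \ref{s:coarea} and \ref{s:approx}. Section \ref{s:sub}, which is independent of these two, contains the construction for Theorem \ref{thm:sub}. In Section \ref{s:per} we prove Theorem \ref{thm:iso} and discuss optimality.

\section{Notation and preliminary results}\label{s:prelim}

\subsection{Divergence-measure fields and pairings}
We write $\A=\vec A\,|\A|$, where $\vec A$ is Borel and $|\vec A|=1$ everywhere. Functions in $\Bb$ are defined everywhere, and $\|u\|:=\sup|u|$. Testing with large cutoff functions shows that $\Div\A(\R^N)=0$ for every $\A\in\DM(\R^N)$.

Fields on $\T^N$ are covered by our setting, since $\T^N$ embeds isometrically in $\R^{2N}$. Fields on an open set can be localized by means of the identity $(\zeta\A,Du)=\zeta(\A,Du)$, valid for $\zeta\in C_c^\infty$.

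\begin{remark}\label{rem:lambda}
In \cite{CDS} one fixes a Borel function $\lambda$ with values in $[0,1]$ and sets $u^\lambda=(1-\lambda)u^-+\lambda u^+$, where $u^\pm$ are the approximate upper and lower limits of $u$. Then $(\A,Du)_\lambda=(\A,Du^\lambda)$. By the definition of $u^\pm$, we have $\chi^\pm_{\{u>t\}}(x)=\chi_{\{u^\pm>t\}}(x)$ whenever $t\ne u^\pm(x)$. Hence the coarea integral of \cite{CDS} equals $\CC(u^\lambda)$ if $\lambda$ takes only the values $0$ and $1$, and also if $u^+=u^-$ $\nu$-a.e. When $\nu\ll\Leb N$, as in Theorems \ref{thm:sub} and \ref{thm:iso}, the choice of $\lambda$ plays no role.
\end{remark}

\begin{lemma}\label{lem:dual}
Let $\mu$ be a finite measure and $L\ge0$. If $|\int v\,d\mu|\le L\,\VV(v)$ for all $v\in C_c^\infty$, then $\mu=\Div(g\A)$ for some $g\in\Bb$ with $\|g\|\le L$. Moreover,
\begin{equation}\label{eq:dual}
\RR(u)=\sup\Big\{\int uf\,d\nu:\ f,g\in\Bb,\ \|g\|\le1,\ \Div(g\A)=f\nu\Big\}.
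\end{equation}
\end{lemma}

\begin{proof}
The functional $\nabla v\cdot\vec A\mapsto-\int v\,d\mu$ has norm at most $L$ on a subspace of $L^1(|\A|)$, and the Hahn--Banach theorem provides $g$. Next, $\RR$ is the lower semicontinuous envelope in $L^1(\nu)$ of the seminorm $\VV$ restricted to $C_c^\infty$. It is therefore the supremum of the continuous linear functionals dominated by that seminorm. By the first part, these are the functionals in \eqref{eq:dual}.
\end{proof}

\subsection{Field lines}
A \emph{field line} consists of an interval $[s_0,s_1]$, with $s_0<s_1$, and a Lipschitz curve $\gamma:\R\to\R^N$ which solves $\dot\gamma=\vec A(\gamma)$ a.e.\ in $(s_0,s_1)$ and is constant on $(-\infty,s_0]$ and on $[s_1,\infty)$. We write $\gamma^-=\gamma(s_0)$ and $\gamma^+=\gamma(s_1)$. Field lines carry the Borel structure of locally uniform convergence. The image of a finite measure under a map will be called the law of that map.

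\begin{definition}\label{def:dec}
A \emph{decomposition} of $\A$ is a finite measure $\pi$ on field lines such that the laws of $\gamma^-$ and $\gamma^+$ are absolutely continuous with respect to $\nu$, and
\[
\int\!\!\int_{s_0}^{s_1}\varphi(\gamma(s))\,ds\,d\pi(\gamma)=\int\varphi\,d|\A|\qquad\text{for all }\varphi\in\Bb .
\]
For $u\in\Bb$ we set $\Var(u,\gamma):=|D(u\circ\gamma)|(\R)\in[0,+\infty]$.
\end{definition}

Note that $\Var(u,\gamma)$ includes the possible jumps of $u\circ\gamma$ at $s_0$ and $s_1$. Integrating gradients along the curves, we see that every decomposition satisfies
\begin{equation}\label{eq:ends}
\int\varphi\,d\Div\A=\int\big(\varphi(\gamma^-)-\varphi(\gamma^+)\big)\,d\pi\qquad\text{for all }\varphi\in\Bb.
\end{equation}

\begin{definition}\label{def:branch}
Let $\Div\A=0$. A \emph{generalized flow} is a finite measure $\eta$ on field lines with $[s_0,s_1]=[0,1]$ such that $\gamma(s)$ has law $|\A|$ for every $s\in[0,1]$. We say that the field lines \emph{do not branch} if, for every generalized flow $\eta$ and for a.e.\ $s\in[0,1]$, the map $\gamma\mapsto\gamma(s)$ is injective on a Borel set of full $\eta$-measure.
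\end{definition}

Generalized flows are decompositions. A field $T\in\DM(\R^d)$ is \emph{acyclic} if $gT=0$ for every Borel $g:\R^d\to[0,1]$ such that $\Div(gT)=0$. We use the following theorem; see \cite[Theorem C]{Smi} and \cite{PS}.

\begin{theorem}[Smirnov]\label{thm:smirnov}
Let $T=\vec T|T|\in\DM(\R^d)$ be acyclic. There is a finite measure $\sig\sigma$ on arcs $c$ of finite length, parametrized by arclength, such that $\dot c=\vec T(c)$ a.e., the integral with respect to $\sigma$ of the length measures of the arcs is $|T|$, and the initial and final points have laws $(\Div T)^+$ and $(\Div T)^-$ respectively.
\end{theorem}

\subsection{Moduli of continuity}
For $f\in L^p(\T^n)$ we put $\omega(f,r):=\sup_{|h|\le r}\|f(\cdot+h)-f\|_p$. Clearly $\omega(f,Lr)\le(L+1)\omega(f,r)$ and $\omega(f,r)\le\omega(g,r)+2\|f-g\|_p$.

\begin{lemma}\label{lem:mod}
Let $\Phi$ be a volume-preserving diffeomorphism of $\T^n$. The following estimates hold with $C=C(n)$.
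\begin{enumerate}[\rm(a)]
\item If $|\nabla\Phi|\le2$, then $\omega(f\circ\Phi,r)\le C\omega(f,r)$.
\item If $|\Phi-\id|\le r$, then $\|f\circ\Phi-f\|_p\le C\omega(f,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_r$ be a standard mollification of $f$ at scale $r$. Then $\|f_r-f\|_p+r\|\nabla f_r\|_p\le C\omega(f,r)$, which gives (a). For (b), use $\|(f_r-f)\circ\Phi\|_p\le\omega(f,r)$ together with the bound
$|f_r(\Phi(x))-f(x)|\le Cr^{-n}\int_{|h|\le2r}|f(x+h)-f(x)|\,dh$.
\end{proof}

\section{A coarea formula along field lines}\label{s:coarea}

The next lemma lifts $\A$ to a space with two more variables. The first one measures length and removes cycles. The second one records a possibly random value of a function.

\begin{lemma}\label{lem:lift}
Let $(\kappa_x)_{x\in\R^N}$ be a Borel family of probability measures on $[0,1]$. Set $u_t(x):=\kappa_x((t,1])$ and assume that $\int_0^1\VV(u_t)\,dt<\infty$. Then there is a finite measure $\sigma$ on pairs $(\gamma,y)$, where $\gamma$ is a field line with $[s_0,s_1]\subset[0,1]$ and $y:\R\to[0,1]$ equals a constant $y^-$ on $(-\infty,s_0)$ and a constant $y^+$ on $(s_1,\infty)$, with the following properties.
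\begin{enumerate}[\rm(a)]
\item For every bounded Borel function $\varphi$,
\[
\int\!\!\int_{s_0}^{s_1}\varphi(s,\gamma(s),y(s))\,ds\,d\sigma=\int_0^1\!\!\int\!\!\int\varphi(s,x,t)\,d\kappa_x(t)\,d|\A|(x)\,ds .
\]
\item The laws of $(s_0,\gamma^-,y^-)$ and of $(s_1,\gamma^+,y^+)$ are, respectively,
\[
\big(\delta_0\otimes|\A|+\mathfrak l\otimes(\Div\A)^+\big)\otimes\kappa_x
\quad\text{and}\quad
\big(\delta_1\otimes|\A|+\mathfrak l\otimes(\Div\A)^-\big)\otimes\kappa_x,
\]
where $\mathfrak l$ is Lebesgue measure on $[0,1]$.
\item $\int|Dy|(\R)\,d\sigma\le\int_0^1\VV(u_t)\,dt$.
\end{enumerate}
In particular, the law of $\gamma$ belongs to $\Pi(\A)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the measure on $\R^N\times[0,1]$ given by $d\mu=d(\A,Du_t)\,dt$. Its total variation is at most $\int_0^1\VV(u_t)\,dt$. For a test function $\varphi(x,t)$ we have
\[
\int\varphi(x,t)\,d\kappa_x(t)=\varphi(x,0)+\int_0^1\partial_t\varphi(x,t)\,u_t(x)\,dt .
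\]
Applying this identity to $\nabla_x\varphi$ and to $\varphi$, and using \eqref{eq:pairing} for each $u_t$, we obtain
\[
\int\nabla_x\varphi\cdot d(\A\otimes\kappa_x)=-\int\varphi\,d(\Div\A\otimes\kappa_x)-\int\partial_t\varphi\,d\mu .
\]
Hence, in the variables $(s,x,t)\in\R\times\R^N\times\R$, the field
\[
T:=\mathfrak l\otimes\big(|\A|\otimes\kappa_x,\ \A\otimes\kappa_x,\ \mu\big)
\]
satisfies
\[
\Div T=\big((\delta_0-\delta_1)\otimes|\A|+\mathfrak l\otimes\Div\A\big)\otimes\kappa_x .
\]

The field $T$ is acyclic. Indeed, let $0\le g\le1$ and $\Div(gT)=0$. Testing with the coordinate $s$, multiplied by large cutoffs, shows that the first component of $gT$ vanishes. Then the second one vanishes too. The last component has zero derivative in $t$ and is supported in $\{0\le t\le1\}$, so it vanishes as well.

Theorem \ref{thm:smirnov} gives a measure $\sigma$ on arcs $(S,X,Y)$ along which $\dot S\ge0$ and $\dot X=\vec A(X)\dot S$. The laws of the initial and final values of $(S,X)$ are mutually singular. Thus, for almost every arc, $S$ increases from some $s_0$ to some $s_1>s_0$, and $X=\gamma\circ S$ for a field line $\gamma$. Define $y(s)=Y(S^{-1}(s))$ for those $s\in(s_0,s_1)$ which have a single preimage; this excludes only countably many points. Let $y^-$ and $y^+$ be the initial and final values of $Y$.

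Property (a) is the decomposition of the first component of $T$, and (b) follows from the formula for $\Div T$. Finally, $|Dy|(\R)\le\int|\dot Y|$, and the integral of the right-hand side with respect to $\sigma$ is the total variation of the last component of $T$. This is (c).
\end{proof}

Choosing $\kappa_x=\delta_0$ shows that $\Pi(\A)\ne\emptyset$.

\begin{proof}[Proof of Theorem \ref{thm:crofton}]
\emph{Step 1: the first formula.} Let $\pi\in\Pi(\A)$ satisfy $\int\Var(u,\gamma)\,d\pi<\infty$. Integration by parts on each curve and \eqref{eq:ends} give
\begin{equation}\label{eq:slice}
\langle(\A,Du),\varphi\rangle=\int\!\!\int_\R\varphi(\gamma(s))\,dD(u\circ\gamma)(s)\,d\pi(\gamma)\qquad\text{for }\varphi\in C_c^\infty .
\end{equation}
Hence $\VV(u)\le\int\Var(u,\gamma)\,d\pi$ for every $u\in\Bb$ and $\pi\in\Pi(\A)$. We apply this to $\chi_{\{u>t\}}$ and integrate in $t$. The one-dimensional coarea formula then yields $\CC(u)\le\int\Var(u,\gamma)\,d\pi$.

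Conversely, we may assume that $0\le u\le1$ and $\CC(u)<\infty$. Apply Lemma \ref{lem:lift} with $\kappa_x=\delta_{u(x)}$, so that $u_t=\chi_{\{u>t\}}$. By (a) and (b), $y=u\circ\gamma$ a.e.\ on $\R$ for $\sigma$-a.e.\ pair. By (c), the law $\pi$ of $\gamma$ satisfies $\int\Var(u,\gamma)\,d\pi\le\CC(u)$.

\emph{Step 2: the second formula.} Let $\pi\in\Pi(\A)$, and let $u_k\in C_c^\infty$ converge to $u$ in $L^1(\nu)$. Pass to a subsequence which realizes $\liminf_k\VV(u_k)$ and converges $\nu$-a.e. By Definition \ref{def:dec}, $u_k\circ\gamma\to u\circ\gamma$ a.e.\ on $\R$ for $\pi$-a.e.\ $\gamma$, and $\int\Var(u_k,\gamma)\,d\pi=\VV(u_k)$. The lower semicontinuity of the variation and Fatou's lemma give $\int\Var(u,\gamma)\,d\pi\le\RR(u)$.

Conversely, let $f$ and $g$ be as in \eqref{eq:dual}. The fields $\A_\pm=\frac12(1\pm g)\A$ belong to $\DM(\R^N)$ and satisfy $|\A_\pm|+|\Div\A_\pm|\ll\nu$. Choose $\pi_\pm\in\Pi(\A_\pm)$. Then $\pi=\pi_++\pi_-$ belongs to $\Pi(\A)$. Since $f\nu=\Div\A_+-\Div\A_-$, formula \eqref{eq:ends} gives
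\[
\int uf\,d\nu=\int\big(u(\gamma^-)-u(\gamma^+)\big)\,d(\pi_+-\pi_-)\le\int\Var(u,\gamma)\,d\pi .
\]
Now \eqref{eq:dual} proves the second formula.

Finally, \eqref{eq:crofton} implies $\CC\le\RR$, and Step 1 gives $\VV\le\CC$.
\end{proof}

When $\Var(\chi_E,\gamma)<\infty$, we call \emph{entries} and \emph{exits} the points where $D(\chi_E\circ\gamma)$ has an atom of mass $1$ and $-1$ respectively. Formula \eqref{eq:slice}, applied to a minimizing decomposition, gives the following result.

\begin{corollary}\label{cor:GG}
A Borel set $E$ satisfies $P_{\A}(E)<\infty$ if and only if the total number of entries and exits is $\pi$-integrable for some $\pi\in\Pi(\A)$. In this case $\pi$ can be chosen so that the integral of this number is $P_{\A}(E)$, and for every $\varphi\in C_c^\infty$
\[
\int_E\varphi\,d\Div\A+\int_E\nabla\varphi\cdot d\A
=\int\Big(\sum_{s\text{ exit}}\varphi(\gamma(s))-\sum_{s\text{ entry}}\varphi(\gamma(s))\Big)\,d\pi(\gamma).
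\]
\end{corollary}

\begin{example}
Let $\A$ be the sum of the unit tangent measures of two oriented segments that cross at their midpoints. If $u$ is the characteristic function of one segment, then $\VV(u)=\CC(u)=0$. However, $\RR(u)=2$, because field lines may turn at the crossing. If $u$ equals $0$ and $2$ on the two incoming halves and $1$ on both outgoing halves, then $\VV(u)=0$ and $\CC(u)=2$.
\end{example}

\section{Approximation results}\label{s:approx}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Theorem \ref{thm:crofton}, (ii) implies (i). Let $\Bb_{\A}:=\{u\in\Bb:\VV(u)<\infty\}$.

\emph{Step 1: two consequences of (i).} Let $u\in\Bb_{\A}$ and $\mu_t=(\A,D\chi_{\{u>t\}})$. The inequality $|(\A,Du)|\le\int|\mu_t|\,dt$ holds between measures, and by (i) the two sides have the same mass. Hence they are equal. If $F$ is $L$-Lipschitz on $[-\|u\|,\|u\|]$, then $(\A,DF(u))=\int F'(t)\mu_t\,dt$, and so
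\begin{equation}\label{eq:lip}
|(\A,DF(u))|\le L\,|(\A,Du)|\qquad\text{as measures.}
\end{equation}
In particular, $\Bb_{\A}$ is an algebra, and on it we may define the symmetric bilinear map
\[
\Gamma(u,w):=(\A,D(uw))-u\,(\A,Dw)-w\,(\A,Du).
\]
We claim that
\begin{equation}\label{eq:sing}
\Gamma(u,w)\perp|\A| .
\end{equation}
A direct computation shows that $\Gamma(v,w)=0$ if $v\in C_c^\infty$. By \eqref{eq:lip} we therefore have
\[
|\Gamma(u,u)|=|\Gamma(u-v,u-v)|\le4\|u-v\|\,\big|(\A,Du)-\nabla v\cdot\A\big| .
\]
Let $q$ and $f$ be the densities with respect to $|\A|$ of the absolutely continuous parts of $\Gamma(u,u)$ and $(\A,Du)$. For $|\A|$-a.e.\ $x$, the inequality
\[
|q(x)|\le4\|u-v\|\,|f(x)-\nabla v(x)\cdot\vec A(x)|
\]
holds for all $v$ in a countable $C^1$-dense subset of $C_c^\infty$, and hence for all $v\in C_c^\infty$. Choosing $v$ with $\nabla v(x)=f(x)\vec A(x)$ gives $q(x)=0$. Polarization yields \eqref{eq:sing}.

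\emph{Step 2: (i) implies (ii).} Let $u\in\Bb_{\A}$, and let $f,g$ be as in \eqref{eq:dual}. We must show that $\int uf\,d\nu\le\VV(u)$.

First we modify $g$ on an $|\A|$-null set. Choose such a set $S$ carrying the singular part of $\Div\A$ with respect to $|\A|$. On $S$ we have $\nu=|\Div\A|$, so we can redefine $g$ there, keeping it bounded, in such a way that $g\Div\A=f\nu$ on $S$. Then $(\A,Dg)\ll|\A|$. We now truncate $g$ at the levels $\pm1$. This does not change $g\A$, and by \eqref{eq:lip} it preserves the absolute continuity. Thus we may assume that
\[
\|g\|\le1,\qquad\Div(g\A)=f\nu,\qquad(\A,Dg)\ll|\A| .
\]
Put $\mu=(\A,Du)$ and
\[
\vartheta:=(\A,D(ug))-u\,(\A,Dg)=\Div(ug\A)-uf\nu .
\]
We denote by superscripts $a$ and $s$ the absolutely continuous and singular parts with respect to $|\A|$. By \eqref{eq:sing}, $\vartheta^a=g\mu^a$. Moreover $\vartheta^s=(\A,D(ug))^s$.

Apply \eqref{eq:lip} with $F(t)=t^2$ to $g$ and to $g+\eps u$, where $\eps>0$. We find $(\A,Dg^2)^s=0$ and
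\[
\big|2\eps\,\vartheta^s+\eps^2(\A,Du^2)^s\big|\le2(1+\eps\|u\|)\,\eps\,|\mu^s| .
\]
Dividing by $2\eps$ and letting $\eps\to0$ gives $|\vartheta^s|\le|\mu^s|$. Hence $|\vartheta|\le|\mu|$. Since $\Div(ug\A)(\R^N)=0$, we conclude that $\int uf\,d\nu=-\vartheta(\R^N)\le\VV(u)$.

From now on we assume that $\Div\A=0$.

\emph{Step 3: (i) implies (iii).} If $(\A,Du)=f|\A|$, then $\Gamma(u,u)\ll|\A|$ by \eqref{eq:lip}. So $\Gamma(u,u)=0$ by \eqref{eq:sing}, that is, $\Div(u^2\A)=2uf|\A|$. The left-hand side has total mass zero.

\emph{Step 4: (iii) implies (iv).} Let $\eta$ be a generalized flow. Fix $\varphi\in C_c^\infty$ and $r\in[0,1]$, and put $G(\gamma)=\varphi(\gamma(r))$. There is a bounded Borel function $w(s,x)$ such that, for a.e.\ $s$, the conditional expectation of $G$ given $\gamma(s)$ is $w(s,\gamma(s))$. For $\zeta\in C_c^\infty(0,1)$ let $w_\zeta=\int\zeta(s)w(s,\cdot)\,ds$. For every test function $\psi$,
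\[
\int w_\zeta\nabla\psi\cdot d\A=\int G\int_0^1\zeta(s)\frac{d}{ds}\psi(\gamma(s))\,ds\,d\eta=-\int\psi\,w_{\zeta'}\,d|\A| .
\]
Thus $(\A,Dw_\zeta)=w_{\zeta'}|\A|$, and (iii) gives $\int w_\zeta w_{\zeta'}\,d|\A|=0$. Taking for $\zeta$ the translates of a mollifier, we see that the mollifications of $w$ in $s$ have constant norm in $L^2(|\A|)$. Therefore $\|w(s,\cdot)\|_{L^2(|\A|)}$ is essentially constant in $s$, and so is
\[
\|G-w(s,\gamma(s))\|_{L^2(\eta)}^2=\|G\|_{L^2(\eta)}^2-\|w(s,\cdot)\|^2_{L^2(|\A|)} .
\]
The left-hand side is at most $\|G-\varphi(\gamma(s))\|^2_{L^2(\eta)}\le C|s-r|^2$, so the constant is zero. For a.e.\ $s$, then, $G$ agrees $\eta$-a.e.\ with a Borel function of $\gamma(s)$. Countably many functions $G$ of this form separate the curves, and (iv) follows.

\emph{Step 5: (iv) implies (i).} Let $u\in\Bb_{\A}$ with $0\le u\le1$. Apply Lemma \ref{lem:lift} with $\kappa_x=u(x)\delta_1+(1-u(x))\delta_0$, so that $u_t=u$ for $0<t<1$. By (a), (b) and the continuity of the curves, the law $\eta$ of $\gamma$ is a generalized flow. By (a), for a.e.\ $s\in(0,1)$ the conditional expectation of $y(s)$ given $\gamma(s)$ is $u(\gamma(s))$. By (iv), conditioning on $\gamma(s)$ is the same as conditioning on $\gamma$. Disintegrating $\sigma$ with respect to $\gamma$, we obtain
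\[
u(\gamma(s))=\int y(s)\,d\sigma_\gamma(y)\qquad\text{for a.e.\ }(s,\gamma).
\]
By convexity and (c), $\int|D(u\circ\gamma)|((0,1))\,d\eta\le\VV(u)$.

The map $s\mapsto u(\gamma(s))$ is continuous from $[0,1]$ to $L^1(\eta)$, as one sees by approximating $u$ in $L^1(|\A|)$ with Lipschitz functions. Hence, for $\eta$-a.e.\ $\gamma$, the function $u\circ\gamma$ has no jump at $0$ or $1$. So $\int\Var(u,\gamma)\,d\eta\le\VV(u)$, and Theorem \ref{thm:crofton} gives $\CC(u)\le\VV(u)$.
\end{proof}

Condition (iii) involves only absolutely continuous pairings, for which chain rules are available. Suppose that $\Div\A=0$, that $u$ is bounded, and that $\Div(u\A)=f|\A|$ with $f$ bounded. Then $\Div(u^2\A)=2uf|\A|$ if $\A$ is of class $BV$, by Ambrosio's renormalization theorem \cite{Amb}. The same holds if $N=2$ and $\A$ is bounded with compact support, by \cite[Theorem 7.1]{BG}. In both cases (iii) follows by integration.

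\begin{corollary}\label{cor:BV}
Let $\Div\A=0$. Assume either that $\A\in BV(\R^N;\R^N)$, or that $N=2$ and $\A$ is bounded with compact support. Then $\VV=\CC=\RR$ on $\Bb$.
\end{corollary}

\section{A subelliptic vector field}\label{s:sub}

In this section $n=N-1\ge2$, $\alpha=1-\beta$, and points of $\T^N$ are written as $(t,x)\in\T\times\T^n$. We fix $p<\infty$. No constant will depend on $p$, so the case $p=\infty$ follows in the limit.

The field $b$ will be a sum of levels. Level $k$ stirs $\T^n$ and undoes the stirring within a time $\tau_k$. If $u$ is almost constant along the flow, then its oscillation at a scale $r_k$ is controlled by its oscillation at the next scale $r_{k+1}$ during the stirring. Each such step loses a fixed constant, and we choose $\tau_k/\tau_{k+1}$ larger than that constant.

\subsection{A loop of shears}
Let $\ell>0$ satisfy $1/(2\pi\ell)\in\N$, and let $K\ge1$. Let $\mathcal S$ be the family of the $2n$ shears
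\[
S(x)=x+K\ell\sin(x_j/\ell+\theta)\,e_i,\qquad i=1,\dots,n,\quad j\equiv i+1\ (\mathrm{mod}\ n),\quad\theta\in\{0,\tfrac\pi2\}.
\]
Each $S$ is the time-one map of the divergence-free field $S-\id$.

\begin{lemma}\label{lem:shear}
There is $C=C(n)$ such that, for continuous $f$ and $0<r\le\ell/5$,
\[
\omega(f,Kr)\le C\max_{S\in\mathcal S\cup\{\id\}}\omega(f\circ S^{-1},r).
\]
\end{lemma}

\begin{proof}
Call $\eps$ the maximum on the right. Fix $i$ and $\theta$, and let $S$ be the corresponding shear. For $|h|\le r$,
\[
S^{-1}(S(x)+he_j)=x+he_j+a(x_j,h)e_i,
\]
where
\[
a(z,h)=K\ell\big[\sin(z/\ell+\theta)-\sin((z+h)/\ell+\theta)\big].
\]
Since $S$ preserves volume, $\|f(x+he_j+a(x_j,h)e_i)-f(x)\|_p\le\omega(f\circ S^{-1},r)$. The map $x\mapsto x+a(x_j,h)e_i$ also preserves volume, so we may remove the term $he_j$ at the cost $\omega(f,r)$. Thus
\[
\|f(x+a(x_j,h)e_i)-f(x)\|_p\le2\eps .
\]
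Let $G_\theta=\{x:|\cos(x_j/\ell+\theta)|\ge1/\sqrt2\}$. For $x\in G_\theta$ and $|h|\le r$ we have $K/2\le|\partial_ha|\le K$. Since $a(x_j,0)=0$, the image of $[-r,r]$ under $a(x_j,\cdot)$ contains $[-\rho,\rho]$, where $\rho=Kr/2$. A change of variables gives
\[
\frac1{2\rho}\int_{-\rho}^{\rho}\|f(\cdot+ae_i)-f\|^p_{L^p(G_\theta)}\,da\le2(2\eps)^p .
\]
The sets $G_0$ and $G_{\pi/2}$ cover $\T^n$. By Jensen's inequality, the mean over $[-\rho,\rho]$ of $\delta(a):=\|f(\cdot+ae_i)-f\|_p$ is at most $8\eps$.

For $|a|\le\rho$, we average the inequality $\delta(a)\le\delta(a')+\delta(a-a')$ over the interval $[-\rho,\rho]\cap[a-\rho,a+\rho]$, whose length is at least $\rho$. This gives $\delta(a)\le32\eps$. As $i$ is arbitrary, the lemma follows.
\end{proof}

We write $\Sigma(\rho):=\{z\in\mathbb C^n:|\operatorname{Im}z|<\rho\}$.

\begin{lemma}\label{lem:loop}
For every integer $m\ge1$ there is $C_0=C_0(n,m)$ with the following property. For all $\ell$ and $K$ as above there is a smooth divergence-free field $w(s,x)$ on $[0,1]\times\T^n$, entire in $x$ and vanishing for $s$ near $0$ and $1$, whose flow $Y_s$ satisfies:
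\begin{enumerate}[\rm(a)]
\item $|w|+|\partial_sw|\le C_0K\ell$ on $[0,1]\times\Sigma(4\ell)$;
\item $Y_0=Y_1=\id$ and $|Y_s-\id|\le mK\ell$;
\item $\displaystyle\omega(f,K\ell/5)\le C_0\int_0^1\omega\big(f\circ Y_s^{-1},K^{1-m}\ell/5\big)\,ds$ for every continuous $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal W_j$ be the set of compositions of at most $j$ shears from $\mathcal S$, including the identity. Put $\omega_j(r)=\max_{W\in\mathcal W_j}\omega(f\circ W^{-1},r)$. Lemma \ref{lem:shear}, applied to each $f\circ W^{-1}$, gives $\omega_j(Kr)\le C\omega_{j+1}(r)$ for $r\le\ell/5$. Hence
\begin{equation}\label{eq:words}
\omega(f,K\ell/5)\le C^m\,\omega_m(K^{1-m}\ell/5).
\end{equation}

For each word of length at most $m$ in $\mathcal S$, apply its shears one after the other and then undo them in reverse order. Doing this for all the words in turn takes a number $J=J(n,m)$ of moves. Divide $[0,1]$ into $2J$ equal intervals, and use them alternately for resting and for moving. On a resting interval let $w=0$. On a moving interval let $w=\pm\zeta(s)(S(x)-x)$, where $\pm S$ is the move to be made and $\zeta\ge0$ is a translate of a fixed bump function with integral one, supported inside that interval.

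Then (a) and (b) hold. Every $W\in\mathcal W_m$ coincides with $Y_s$ on an interval of length $1/(2J)$, so (c) follows from \eqref{eq:words}.
\end{proof}

\subsection{The construction}
Fix an integer $m>1/\alpha$. Let $M$ be a large integer, to be chosen depending only on $n$, $m$ and $\alpha$. For $k\ge1$ we set
\[
K=\frac{M}{8C_0},\qquad\tau_k=M^{-k},\qquad\ell_k=\frac1{2\pi\lceil M^{k/\alpha}\rceil},\qquad r_k=\frac{K\ell_k}5 .
\]
Since $m>1/\alpha$, for $M$ large we have
\begin{equation}\label{eq:param}
K\ge1,\qquad4\le\ell_k/\ell_{k+1}\le K^m,\qquad\ell_k^\alpha\le\tau_k\le4\pi\,\ell_k^\alpha .
\end{equation}
Let $w_k$ and $Y^k_s$ be given by Lemma \ref{lem:loop} with $\ell=\ell_k$.

We define smooth divergence-free fields $b_k(t,x)$, periodic in $t$, and their sums $B_k=b_1+\dots+b_k$, starting from $B_0=0$. Let $Z_k(t,t')$ denote the flow of $B_k$ from time $t'$ to time $t$. An \emph{interval of level $k$} is an interval $I=[t_I,t_I+\tau_k]$ with $t_I\in\tau_k\Z$. For $t\in I$ we write $X_t=Z_{k-1}(t,t_I)$ and $s=(t-t_I)/\tau_k$, and we define
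\begin{equation}\label{eq:bk}
b_k(t,X_t(x)):=\tau_k^{-1}\,\nabla X_t(x)\,w_k(s,x).
\end{equation}
This field vanishes near the endpoints of $I$. It is divergence-free because $X_t$ preserves volume. By construction,
\begin{equation}\label{eq:comp}
Z_k(t,t_I)=X_t\circ Y^k_s\qquad\text{for }t\in I.
\end{equation}

\begin{lemma}\label{lem:field}
On every interval of level $k$ we have $|\nabla X_t^{\pm1}|\le2$. The series $b=\sum_kb_k$ converges uniformly, and $b\in C^{0,\beta}(\T^N;\R^n)$. Moreover,
\begin{equation}\label{eq:disp}
|Z_j(t,t')-Z_{k-1}(t,t')|\le20m\,r_k\qquad\text{if }j\ge k,\quad t'\in\tau_k\Z,\quad t\ge t'.
\end{equation}
\end{lemma}

\begin{proof}
We prove by induction that $b_k(t,\cdot)$ extends holomorphically to $\Sigma(2\ell_k)$ and satisfies there
\begin{equation}\label{eq:ind}
|b_k|\le\frac{\ell_k}{4\tau_{k+1}} .
\end{equation}
By Cauchy's estimate, \eqref{eq:ind} implies that $|\nabla b_k|\le1/(4\tau_{k+1})$ on $\Sigma(\ell_k)$, in the operator norm.

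Assume \eqref{eq:ind} for all indices below $k$. Then $|\nabla B_{k-1}|\le1/(2\tau_k)$ on $\Sigma(4\ell_k)$, by \eqref{eq:param}. Since $B_{k-1}$ is real on $\R^n$, it follows that $|\operatorname{Im}B_{k-1}(t,z)|\le|\operatorname{Im}z|/(2\tau_k)$ there. As $e^{1/2}<2$, a complex trajectory of $B_{k-1}$ starting in $\Sigma(2\ell_k)$ stays in $\Sigma(4\ell_k)$ for a time $\tau_k$, both forward and backward. Along such a trajectory, the differential of the flow and its inverse have norm at most $2$. So \eqref{eq:bk} extends to $\Sigma(2\ell_k)$, and Lemma \ref{lem:loop}(a) gives $|b_k|\le2C_0K\ell_k/\tau_k=\ell_k/(4\tau_{k+1})$. This closes the induction and proves the bound on $\nabla X_t^{\pm1}$.

Differentiating \eqref{eq:bk} in time, we find
\[
\partial_tb_k=-B_{k-1}\cdot\nabla b_k+b_k\cdot\nabla B_{k-1}+\tau_k^{-2}\big(\nabla X_t\,\partial_sw_k\big)\circ X_t^{-1}.
\]
By \eqref{eq:param} and \eqref{eq:ind}, on real points we have $|b_k|\le C\ell_k^\beta$ and $|\nabla_{t,x}b_k|\le C/\tau_k\le C\ell_k^{\beta-1}$, with $C$ depending on $M$ but not on $k$. Since $\ell_k$ decays geometrically, $b\in C^{0,\beta}$.

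By \eqref{eq:comp} and Lemma \ref{lem:loop}(b), the flows $Z_k$ and $Z_{k-1}$ agree between any two times in $\tau_k\Z$. Consequently, for $t'\in\tau_k\Z$ and $t\ge t'$,
\[
|Z_k(t,t')-Z_{k-1}(t,t')|\le2mK\ell_k=10m\,r_k .
\]
Summing over the levels from $k$ to $j$ gives \eqref{eq:disp}.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $\A=(1,b)$ and $u\in C^1(\T^N)$. We write $u(t)=u(t,\cdot)$ and $\phi(t)=\|\A\cdot\nabla u(t,\cdot)\|_{L^p(\T^n)}$. The flows $Z_j$ preserve volume and $B_j\to b$ uniformly. Hence, for $t'\le t$,
\begin{equation}\label{eq:transport}
\|u(t)\circ Z_j(t,t')-u(t')\|_p\le\int_{t'}^t\phi+o(1)\qquad\text{as }j\to\infty .
\end{equation}
In Steps 1 and 2, $C$ depends only on $n$ and $m$. In particular, it does not depend on $M$.

\emph{Step 1: two comparisons.} Let $I$ be an interval of level $k$, and let $t\in I$, with $X_t$ and $s$ as above.

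By \eqref{eq:comp} and \eqref{eq:disp} at level $k+1$, we can write $Z_j(t,t_I)=\Phi\circ X_t\circ Y_s^k$, where $\Phi$ preserves volume and $|\Phi-\id|\le20m\,r_{k+1}$. Then \eqref{eq:transport} and Lemma \ref{lem:mod}(b) give, as $j\to\infty$,
\[
\|u(t_I)\circ(Y^k_s)^{-1}-u(t)\circ X_t\|_p\le\int_I\phi+C\omega(u(t),r_{k+1}).
\]
By Lemma \ref{lem:mod}(a),
\begin{equation}\label{eq:A}
\omega\big(u(t_I)\circ(Y^k_s)^{-1},r_{k+1}\big)\le C\omega(u(t),r_{k+1})+2\int_I\phi .
\end{equation}

By \eqref{eq:disp} at level $k$, we can also write $Z_j(t,t_I)=\Psi\circ X_t$, where $|\Psi-\id|\le20m\,r_k$. Put $g=u(t_I)\circ X_t^{-1}$. Then \eqref{eq:transport} and Lemma \ref{lem:mod}(b), applied to $\Psi^{-1}$, give $\|u(t)-g\|_p\le\int_I\phi+C\omega(g,r_k)$. By Lemma \ref{lem:mod}(a),
\begin{equation}\label{eq:B}
\omega(u(t),r_k)\le C\omega(u(t_I),r_k)+2\int_I\phi .
\end{equation}

\emph{Step 2: the recursion.} By \eqref{eq:param}, $K^{1-m}\ell_k/5\le r_{k+1}$. We combine \eqref{eq:B}, Lemma \ref{lem:loop}(c) for $f=u(t_I)$, and \eqref{eq:A}. For every $t\in I$ we get
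\[
\omega(u(t),r_k)\le\frac{C}{\tau_k}\int_I\big(\omega(u(t'),r_{k+1})+\tau_k\phi(t')\big)\,dt' .
\]
Let $\Omega_k$ be the norm in $L^p(\T)$ of $t\mapsto\omega(u(t),r_k)$. Averaging over the intervals of level $k$ is a contraction in $L^p(\T)$, so
\[
\Omega_k\le C_1\big(\Omega_{k+1}+\tau_k\|\A\cdot\nabla u\|_{L^p}\big),\qquad C_1=C_1(n,m).
\]
We now fix $M$, requiring also that $M\ge2C_1$. Since $\Omega_j\le r_j\|\nabla u\|_\infty$ and $r_j\le KM^{-j}$, we have $C_1^j\Omega_j\to0$ as $j\to\infty$. Iterating the recursion, we obtain
\[
\Omega_k\le C_1\tau_k\sum_{j\ge0}(C_1/M)^j\,\|\A\cdot\nabla u\|_{L^p}\le2C_1\tau_k\|\A\cdot\nabla u\|_{L^p}.
\]

\emph{Step 3: conclusion.} From now on, constants may depend on $M$. We have $\tau_k\le Cr_k^\alpha$, and the ratios $r_k/r_{k+1}$ are bounded. Therefore
\begin{equation}\label{eq:main}
\Big(\int_\T\omega(u(t),r)^p\,dt\Big)^{1/p}\le Cr^\alpha\|\A\cdot\nabla u\|_{L^p}\qquad\text{for all }r>0.
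\end{equation}
This proves \eqref{eq:sub} for translations in $x$. For $0<h\le1$ we have $|Z_j(t+h,t)-\id|\le Ch$. By \eqref{eq:transport} and Lemma \ref{lem:mod}(b),
\[
\|u(t+h)-u(t)\|_p\le\int_t^{t+h}\phi+C\omega(u(t+h),h).
\]
Taking the norm in $L^p(\T)$ and using \eqref{eq:main} proves \eqref{eq:sub} for translations in $t$.
\end{proof}

\section{The relaxed perimeter: compactness and isoperimetry}\label{s:per}

For the field just constructed, $\nu$ is comparable to Lebesgue measure, and the definition of $\RR$ makes sense on all of $L^1(\T^N)$.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
(1) By approximation, \eqref{eq:sub} and \eqref{eq:main} hold for $p=1$ and every $u\in L^1$, with $\RR(u)$ on the right-hand side. The Riesz--Fr\'echet--Kolmogorov theorem then gives (1). Averaging \eqref{eq:sub} in $h$ also gives $\|u-\int u\|_{L^1}\le C\RR(u)$.

(2) For a Borel set $E$, let $m_E(t)=|E_t|$ be the measure of its slice at time $t$. Testing the pairing with functions of $t$ alone shows that
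\begin{equation}\label{eq:slices}
|Dm_E|(\T)\le P_{\A}(E)\le\RR(\chi_E).
\end{equation}
Put $P=\RR(\chi_E)$. We may assume that $0<|E|\le\frac12$ and $P\le\frac14$. Then $H:=\operatorname{ess\,sup}m_E\le|E|+P\le\frac34$.

Choose $r\le1$ with $r^n=4H/3$. For a.e.\ $t$, the mean of $|E_t\cap(E_t-h)|$ over $h\in[0,r]^n$ is at most $|E_t|^2/r^n\le\frac34|E_t|$. So, for $p=1$, we have $\omega(\chi_{E_t},\sqrt n\,r)\ge\frac12|E_t|$. By \eqref{eq:main},
\[
|E|\le CH^{\alpha/n}P\le C(|E|+P)^{\alpha/n}P .
\]
If $|E|\le P$, this gives $|E|^{n/(n+\alpha)}\le CP$. If $|E|>P$, it gives $|E|^{1-\alpha/n}\le CP$, which is stronger. Since $1-1/Q=n/(n+\alpha)$, the first inequality in \eqref{eq:iso} follows.

Now let $u$ be smooth and let $c$ be a regular value of $u$. Approximating $\chi_{\{u>c\}}$ by smooth monotone functions of $u$, we get
\[
\RR(\chi_{\{u>c\}})\le\int_{\{u=c\}}\frac{|\A\cdot\nabla u|}{|\nabla u|}\,d\mathscr H^{N-1}.
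\]
If $c_0$ is a median of $u$, Minkowski's inequality gives
\[
\|(u-c_0)^+\|_{L^{Q/(Q-1)}}\le\int_{c_0}^\infty|\{u>c\}|^{1-1/Q}\,dc\le C\|\A\cdot\nabla u\|_{L^1}.
\]
The same bound holds for the negative part.

(3) By (2), $|\int vf|\le C\|f\|_{L^Q}\VV(v)$ for all smooth $v$. It suffices to apply Lemma \ref{lem:dual}.

(4) Fix an open interval $J\subset(0,1)$, a point $t_0\in J$, and a function $\zeta\in C_c^\infty(J;[0,1])$ equal to $1$ near $t_0$. The operators $\varphi\mapsto\varphi\circ Z_k(t_0,t)$ are uniformly bounded from $L^2(\T^n)$ to $L^2(J\times\T^n)$. A subsequence converges in the weak operator topology to a bounded linear operator $U$.

Let $\varphi_j=\operatorname{sign}\sin(2\pi jx_1)$ and $v_j=U\varphi_j$. Then $|v_j|\le1$ and $v_j\rightharpoonup0$. Since $B_k\to b$ uniformly, $\Div(v_j\A)=0$ in $J\times\T^n$. Moreover, for every smooth $\psi$ and a.e.\ $t$,
\[
\Big|\int(v_j(t)-\varphi_j)\psi\,dx\Big|\le C|t-t_0|\,\|\nabla\psi\|_\infty ,
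\]
because the same bound holds before passing to the limit in $k$. As $|v_j|\le1=|\varphi_j|$, it follows that $v_j(t)\to\varphi_j$ strongly in $L^2(\T^n)$ as $t\to t_0$, outside a null set of times.

The functions $f_j:=\Div(\zeta v_j\A)=\zeta'v_j$ have zero mean and tend to zero weakly$^*$ in $L^\infty$. By (1), the set of smooth $v$ with $\int v=0$ and $\VV(v)\le1$ is relatively compact in $L^1$. Hence $\int vf_j\to0$ uniformly on this set. By Lemma \ref{lem:dual}, $f_j=\Div(g_j\A)$ with $\|g_j\|\to0$. Thus $\zeta v_j-g_j$ has zero pairing with $\A$.

We carry out this construction in a sequence of intervals $J_i$, $i\ge1$, with pairwise disjoint closures. In $J_i$ we take $j$ so large that $\|g_j\|\le2^{-i-3}$. Let $u$ be the sum of the resulting functions. Then $u$ is bounded and $(\A,Du)=0$. The corrections $g_j$ add up to at most $\frac18$.

Let $c\in(\frac14,\frac34)$ and $E=\{u>c\}$. The function $m_E$ vanishes outside $\bigcup_iJ_i$, and it has essential limit $\frac12$ at one point of each $J_i$. Its variation is therefore infinite, and \eqref{eq:slices} gives $P_{\A}(E)=+\infty$.
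\end{proof}

\begin{proposition}\label{prop:opt}
Let $N\ge2$ and $0<\beta<1$.
\begin{enumerate}[\rm(a)]
\item Let $\A\in C^{0,\beta}(\T^N;\R^N)$. If \eqref{eq:sub} holds for $p=1$ with an exponent $s$ in place of $1-\beta$, then $s\le1-\beta$. If the second inequality in \eqref{eq:iso} holds with $Q'>1$ in place of $Q$, then $Q'\ge Q$.
\item No continuous divergence-free field on $\T^2$ has property {\rm(1)} of Theorem \ref{thm:iso}.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $\A\equiv0$ is trivial, so we fix $x_0$ with $\A(x_0)\ne0$.

(a) For small $r$, let $\A_r$ be a mollification of $\A$ at scale $r$, let $X_s$ be its flow, and put $\tau=r^{1-\beta}$. Since $|\nabla\A_r|\le C/\tau$, the maps $X_s$ are uniformly bi-Lipschitz for $|s|\le\tau$. Let $\varphi\ge0$ be a standard bump function of height one and width $r$ centred at $x_0$, and set
\[
u=\int_0^\tau\varphi\circ X_{-s}\,ds .
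\]
Then $\|u\|_{L^1}$ is comparable to $\tau r^N$, and $\|\nabla u\|_{L^1}\le C\tau r^{N-1}$. Moreover $\A_r\cdot\nabla u=\varphi-\varphi\circ X_{-\tau}$. Since $|\A-\A_r|\le Cr^\beta$, we get
\[
\|\A\cdot\nabla u\|_{L^1}\le Cr^N\le C\|u\|_{L^1}/\tau .
\]

The support of $u$ lies within distance $Cr$ of an arc of length at most $C\tau$ whose tangent is close to $\A(x_0)$. A translation orthogonal to $\A(x_0)$, of length a large fixed multiple of $r$, moves this support off itself. So the first assumption gives $\tau\le Cr^s$, and hence $s\le1-\beta$.

The support has measure at most $Cr^{N-1}\tau$. By H\"older's inequality, the second assumption gives $\tau\le C(r^{N-1}\tau)^{1/Q'}$, and hence $Q'\ge Q$.

(b) Near $x_0$ we have $\A=\nabla^\perp f$, with $f\in C^1$ and $\nabla f\ne0$. Let $\zeta\not\equiv0$ be a cutoff function supported near $x_0$, and put $u_j=\zeta\sin(jf)$. Then $\A\cdot\nabla u_j$ is uniformly bounded, and so is $\RR(u_j)$. The sequence $u_j$ tends to zero weakly, but no subsequence does so strongly in $L^1$.
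\end{proof}

\end{document}
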